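\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corl}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sub}{O(\Lambda^{0+})}

\title{Global classical solutions of the multi-dimensional compressible Navier--Stokes--Fourier equations on solid balls for arbitrarily large spherically symmetric data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large spherically symmetric flows of a viscous heat-conducting gas are known to stay smooth in domains that exclude the center. It is a long-standing problem to do the same on a solid ball. We solve this problem for viscosity proportional to the density and heat conductivity $\kappa(\theta)\sim\theta^b$, $b\ge2$, with viscous heating fully retained. For the pressure $P=R\rho\theta+A\rho^\gamma$, we prove that all smooth symmetric data with positive density and temperature generate a unique global classical solution in two cases: $N=2$, $A\ge0$, $\gamma>1$, which includes the ideal gas; and $N=3$, $A>0$, $\frac43<\gamma<3$. The main observation is that, up to a material derivative and a term of one sign, the temperature gradient acts on the BD effective velocity like a self-gravitational force. It can therefore be treated by the method that Fan, Huang and Lei developed for the Navier--Stokes--Poisson equations. This yields an upper bound for the density and a one-sided bound for its gradient. The one-sided bound then controls the viscous heating and excludes vacuum at the center.
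\end{abstract}

\tableofcontents

\section{Introduction}

A viscous heat-conducting gas in $\mathbb R^N$, $N=2,3$, with shear viscosity $\mu(\rho)=\rho$ and second viscosity $\lambda=0$, is described by the Navier--Stokes--Fourier equations
\begin{equation}\label{nsf}
\left\{
\begin{array}{l}
\rho_t+\dv(\rho\bu)=0,\\[3pt]
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla P=\dv(\rho\,\mathcal D\bu),\\[3pt]
\rho(\theta_t+\bu\cdot\nabla\theta)+R\rho\theta\dv\bu=\dv(\kappa(\theta)\nabla\theta)+\rho|\mathcal D\bu|^2 .
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$ and the temperature $\theta$, and $\mathcal D\bu$ is the symmetric part of $\nabla\bu$. The pressure and the specific internal energy are
\begin{equation}
P=R\rho\theta+A\rho^\gamma,\qquad e=\theta+\frac{A}{\gamma-1}\rho^{\gamma-1},\qquad R>0,\quad A\ge0,\quad\gamma>1 .
\end{equation}
The ideal gas is the case $A=0$. The conductivity $\kappa\in C^\infty(0,\infty)$ is positive and nondecreasing, and for some $b\ge2$ and $\kappa_0\ge1$ it satisfies
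\begin{equation}\label{kappa}
\kappa_0^{-1}\theta^b\le\kappa(\theta)\le\kappa_0\theta^b,\qquad \kappa'(\theta)\le\kappa_0\kappa(\theta)\qquad\text{for }\theta\ge1 .
\end{equation}
We work on the ball $\Omega=B_1$, with the initial and boundary conditions
\begin{equation}\label{ibc}
(\rho,\bu,\theta)|_{t=0}=(\rho_0,\bu_0,\theta_0),\qquad \bu|_{\partial\Omega}=0,\qquad \partial_n\theta|_{\partial\Omega}=0 .
\end{equation}
Any other radius, kinematic viscosity or specific heat reduces to this case by scaling. In the same way we normalize $\int_0^1\rho_0r^{N-1}dr=1$.

For constant viscosities, the large-data theory begins with the one-dimensional theorem of Kazhikhov--Shelukhin \cite{KS}. It was carried over to spherically symmetric flows by Nikolaev \cite{Ni} in annuli and by Jiang \cite{Ji} outside a ball. Wen--Zhu \cite{WZ} allowed vacuum and temperature-dependent conductivity, again away from the center. When the center is included, Hoff--Jenssen \cite{HJ} and Chen--Huang--Zhu \cite{CHZ} obtained weak solutions, for which a central cavity is not excluded. Without symmetry, Feireisl \cite{Fe} constructed variational solutions for conductivities growing at least like $\theta^2$ and pressures with an elastic part $\rho^\gamma$, $\gamma>\frac N2$. In three dimensions, smooth solutions with constant coefficients can implode at the center, as shown by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} for isentropic flows and by Gu--Huang \cite{GH2} for the full system. In two dimensions, Lei--Song \cite{LS} have recently extended the large-data theory of Vaigant--Kazhikhov type, which rests on a different viscosity law, to heat-conducting flows.

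The viscosity in \eqref{nsf} is the basic example with the BD entropy of Bresch--Desjardins--Lin \cite{BDL} and Bresch--Desjardins \cite{BD1}. For heat-conducting flows with BD viscosities, Bresch--Desjardins \cite{BD2} developed a theory of weak solutions, using a cold pressure that is singular at vacuum. For barotropic flows there is now a theory of large symmetric classical solutions including the center; see Huang--Meng--Zhang \cite{HMZ}, Chen--Zhang--Zhu \cite{CZZ}, Lei \cite{Lei}, Huang--Li \cite{HL} and their references. Fan--Huang--Lei \cite{FHL} added a Poisson force, and Huang--Lei--Meng \cite{HLM} added swirl. The closest result to ours is that of Gu--Huang \cite{GH1}. They treat $\mu=\rho$ with a transported entropy, that is, with heat conduction and viscous heating both omitted.

In this paper we keep both effects. We consider solutions of the form
\[
\rho=\rho(r,t),\qquad\bu=u(r,t)\frac{\bx}{r},\qquad\theta=\theta(r,t),\qquad r=|\bx| .
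\]
Put $m=N-1$, $\eta=u/r$ and $\dot g=g_t+ug_r$. Then $\mathcal D\bu=\nabla\bu$, $\dv\bu=u_r+m\eta$ and $|\nabla\bu|^2=u_r^2+m\eta^2$. The system \eqref{nsf} takes the form
\begin{equation}\label{rad}
\left\{
\begin{array}{l}
\dot\rho=-\rho\dv\bu,\\[4pt]
\dot u=\dfrac{(\rho r^mu_r)_r}{\rho r^m}-\dfrac{mu}{r^2}-\dfrac{P_r}{\rho},\\[10pt]
\rho\dot\theta=r^{-m}(r^m\kappa\theta_r)_r+\rho S,\qquad S:=|\nabla\bu|^2-R\theta\dv\bu,
\end{array}\right.
\end{equation}
with $u=\theta_r=0$ at $r=0$ and $r=1$.

\section{Main results}

Write $Q_T=\Omega\times(0,T)$, and let $W^{2,1}_p(Q_T)$ be the usual parabolic Sobolev space.

\begin{defi}[Global classical solution]
A spherically symmetric solution of \eqref{nsf}--\eqref{ibc} is a global classical solution if, for all $T>0$ and $1<p<\infty$, the functions $\rho$ and $\theta$ are positive on $\overline{Q_T}$ and
\begin{equation}\label{class}
\rho\in C^1(\overline{Q_T}),\qquad \bu,\theta\in W^{2,1}_p(Q_T)\cap C^{2,1}(\overline\Omega\times(0,T]).
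\end{equation}
\end{defi}

The initial data are spherically symmetric and satisfy
\begin{equation}\label{data}
\rho_0,\bu_0,\theta_0\in C^2(\overline\Omega),\qquad \min\rho_0>0,\quad\min\theta_0>0,\qquad \bu_0|_{\partial\Omega}=0,\quad\partial_n\theta_0|_{\partial\Omega}=0 .
\end{equation}
There is no restriction on their size.

\begin{thm}[Global classical solutions for $N=2$]\label{thm2}
Let $N=2$, let $\kappa$ satisfy \eqref{kappa} with $b\ge2$, and assume that
\begin{equation}\label{hyp2}
A\ge0,\qquad\gamma>1 .
\end{equation}
For all spherically symmetric data satisfying \eqref{data}, the problem \eqref{nsf}--\eqref{ibc} has a unique global classical solution. For every $T>0$ there is a constant $C(T)$, depending also on the data and the constitutive laws, such that
\begin{equation}\label{bounds}
C(T)^{-1}\le\rho(\bx,t),\ \theta(\bx,t)\le C(T)\qquad\text{on }\overline{Q_T}.
\end{equation}
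\end{thm}

\begin{thm}[Global classical solutions for $N=3$]\label{thm3}
Let $N=3$, let $\kappa$ satisfy \eqref{kappa} with $b\ge2$, and assume that
\begin{equation}\label{hyp3}
A>0,\qquad\frac43<\gamma<3 .
\end{equation}
For all spherically symmetric data satisfying \eqref{data}, the problem \eqref{nsf}--\eqref{ibc} has a unique global classical solution, and \eqref{bounds} holds.
\end{thm}

\begin{rmk}
To our knowledge, these are the first global regularity theorems for large data for the full system with a BD viscosity on a multi-dimensional domain containing the center. No singular cold pressure is used. The hypotheses allow the Spitzer law $\kappa=\theta^{5/2}$, the radiative law $\kappa=1+\theta^3$, and the exponent $\gamma=\frac53$ of a degenerate electron gas.
\end{rmk}

\begin{rmk}
In Theorem \ref{thm3} the constant $A$ may be arbitrarily small, but we do not treat $A=0$. The condition \eqref{hyp3} is used only to obtain the BD estimate and the upper bound for the density. We make no claim for $b<2$, or about bounds uniform in time.
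\end{rmk}

We now describe the proof. It builds on the idea of \cite{FHL}. There the effective velocity $w=u+(\log\rho)_r$ is driven by the Poisson force $x/r^m$, where $x$ is the mass inside radius $r$. The singularity of this force is removed by the weighted density bounds that the BD entropy provides, and coupled $L^n$ estimates of $u$ and $w$ then bound the density. In our problem $w$ is driven by $-R\theta_r$, which is not controlled in any useful $L^n$ norm at the energy level.

\medskip\noindent\textbf{Step 1: the thermal force as a Poisson force.}
We divide the temperature equation by $\kappa$ and integrate it from the center. This gives
\[
-R\theta_r=\dot q+\frac{muq}{r}+\G,\qquad 0\le q\le\frac{Cx}{r^m},\qquad\G\ge-\frac{Cx}{r^m}.
\]
So the corrected effective velocity $w-q$ is pulled inward no more strongly than by self-gravity, apart from the term $muq/r$. The same computation reduces the thermal term in the BD estimate to $\|\rho\|_{L^2}^2$. This is the term that gravity produces in \cite{FHL}, and it is the source of the exponent $\frac43$.

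\medskip\noindent\textbf{Step 2: one-sided estimates.}
We bound the negative part of $(\log\rho)_r$ in every $L^n(dx)$. Along the way we obtain the upper bound for $\rho$. We then estimate $\nabla\bu$ with weights almost as singular as $r^{-N}$. Estimating the negative part first is also the strategy of \cite{HLM}, where the force with a sign is the centrifugal one.

\medskip\noindent\textbf{Step 3: the viscous heating.}
The one-sided bound gives a Gagliardo--Nirenberg inequality with weight $\rho$ that needs no lower bound for $\rho$. With it we estimate the viscous heating, and then $\G$ in $L^1(0,T;L^\infty)$. These estimates lose only an arbitrarily small power of $\|\nabla\bu\|_{L^{16}(Q_T)}$.

\medskip\noindent\textbf{Step 4: the lower bound for the density.}
The $L^n(dx)$ norms of $u$ and $w$ now grow at most like $\sqrt n$, which excludes vacuum. A linear parabolic estimate absorbs the small loss from Step 3. A square-root bound of a related kind is used for Korteweg fluids in \cite{GHMZ}.

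\section{Preliminary}

We use the standard local theory in the $L^p$ class, with $p=8>N+2$. It is obtained from Lagrangian coordinates, maximal regularity and a contraction argument; see Kotschote \cite{Ko}.

\begin{lema}\label{local}
Let $\rho_0\in W^{1,8}(\Omega)$ and $\bu_0,\theta_0\in W^{7/4,8}(\Omega)$. Assume that $\rho_0,\theta_0>0$ on $\overline\Omega$ and that $\bu_0=0$, $\partial_n\theta_0=0$ on $\partial\Omega$. Then, for some $T_0>0$, the problem \eqref{nsf}--\eqref{ibc} has a unique solution with $\rho,\theta>0$ and
\[
\rho\in C([0,T_0];W^{1,8})\cap C^1([0,T_0];L^8),\qquad\bu,\theta\in W^{2,1}_8(Q_{T_0}).
\]
\end{lema}

By uniqueness, the solution is spherically symmetric if the data are. Set
\[
z=(\log\rho)_r,\qquad w=u+z,\qquad \Pi=\partial_\rho P=R\theta+A\gamma\rho^{\gamma-1}.
\]
The continuity equation gives $\dot z=-(\dv\bu)_r-zu_r$, and $\eqref{rad}_2$ reads $\dot u=(\dv\bu)_r+zu_r-P_r/\rho$. Hence
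\begin{equation}\label{weq}
\dot w=-P_r/\rho=-\Pi z-R\theta_r .
\end{equation}

For data satisfying \eqref{data}, the solution has the regularity \eqref{class} as long as it exists. Indeed, $\nabla\bu$ and $\nabla\theta$ are H\"older continuous by embedding. Equation \eqref{weq} is then a linear ODE for $w$ along particle paths, with H\"older continuous coefficients and data, so $\nabla\rho$ is H\"older continuous. The linear $L^p$ and Schauder theories \cite[Chapter IV]{LSU} give the rest.

Next we recall a gradient estimate for the heat equation. See \cite[Chapter IV]{LSU} for the terms $U_0$ and $F_0$, and \cite{BW} for the term $F_1$.

\begin{lema}\label{heat}
Let $T\le T_1$. Suppose that $U_t-\Delta U=F_0+\dv F_1$ in $Q_T$, that $U=0$ on $\partial\Omega$, and that $U(0)=U_0\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$. Then
\[
\|\nabla U\|_{L^{16}(Q_T)}\le C(T_1)\big(\|U_0\|_{C^2}+\|F_0\|_{L^8(Q_T)}+\|F_1\|_{L^{16}(Q_T)}\big).
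\]
\end{lema}

Our pointwise bounds near the center come from the following lemma. It is the Cauchy--Schwarz inequality applied to $g(r)-g(r_1)=\int_{r_1}^rg'$.

\begin{lema}\label{radial}
Let $\ell>1$, $0<r_0\le r_1\le1$ and $g\in C^1[0,1]$. Then
\[
g(r)^2\le2g(r_1)^2+C(r_0,\ell)\,r^{1-\ell}\int_0^1g'(s)^2s^\ell\,ds,\qquad0<r\le1 .
\]
\end{lema}

\section{Global classical solutions away from vacuum}

Throughout this section the hypotheses of Theorem \ref{thm2} or Theorem \ref{thm3} hold. Let $T^*$ be the maximal existence time. We suppose that $T^*<\infty$ and fix $T<T^*$.

The letter $C$ denotes constants that may depend on the data, the constitutive laws, $T^*$ and the exponents $n,\sigma,\xi,\varepsilon$ below, but never on $T$. The letter $f$ denotes functions of $t$ with $f\ge1$ and $\int_0^Tf\,dt\le C$. Both may change from line to line. Suprema in $t$ are over $[0,T]$, and $\iint$ is the integral over $0<r<1$, $0<t<T$. We write $g_\pm=\max\{\pm g,0\}$.

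The Lagrangian mass coordinate is
\[
x(r,t)=\int_0^r\rho(s,t)s^m\,ds,\qquad dx=\rho r^m\,dr,\qquad x_t=-\rho ur^m .
\]
Thus $dx$ is a probability measure, $\dot x=0$, $\dot r=u$ and $\frac d{dt}\int g\,dx=\int\dot g\,dx$. We write $\|\cdot\|_n$ for the norm of $L^n(dx)$. Norms written $\|\cdot\|_{L^p}$ refer to Lebesgue measure on $\Omega$. Finally, let
\[
K(\theta)=\int_0^\theta\kappa(s)\,ds,\qquad H(\theta)=\int_\theta^\infty\frac{ds}{\kappa(s)} .
\]

\subsection{A priori estimates: lower-order estimates}

We start with the energy and the physical entropy.

\begin{lema}\label{basic}
We have $\theta\ge C^{-1}$ and
\begin{equation}\label{energy}
\sup_t\int(u^2+\Pi)\,dx+\iint\theta^{b-2}\theta_r^2r^m\,dr\,dt\le C .
\end{equation}
There is $r_0\ge C^{-1}$ such that, for each $t$, some $r_1(t)\in[r_0,1]$ satisfies $\theta(r_1(t),t)\le C$. Moreover,
\begin{equation}\label{thetapt}
\theta^b\le f(t)\,r^{-m/2}.
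\end{equation}
\end{lema}

\begin{proof}
Since $(\dv\bu)^2\le N|\nabla\bu|^2$, we have
\begin{equation}\label{Sbound}
-\tfrac14NR^2\theta^2\le S\le C(|\nabla\bu|^2+\theta^2).
\end{equation}
Comparison with the solution of $y'=-\frac14NR^2y^2$, $y(0)=\min\theta_0$, gives $\theta\ge C^{-1}$. By \eqref{kappa} and $b\ge2$, it follows that
\begin{equation}\label{coef}
\kappa\simeq\theta^b,\quad K\simeq\theta^{b+1},\quad\kappa H\le C\theta,\quad H\le C,\quad 0\le\kappa'\le C\kappa,\quad \theta^2\le C\kappa,
\end{equation}
where $\simeq$ means equivalence up to constants $C$.

The total energy $\int(\frac12u^2+e)\,dx$ is conserved. Dividing $\eqref{rad}_3$ by $\theta$ gives
\[
\frac d{dt}\int(\log\theta-R\log\rho)\,dx=\int\frac{|\nabla\bu|^2}{\theta}\,dx+\int_0^1\frac{\kappa\theta_r^2}{\theta^2}r^m\,dr .
\]
Since $\log\theta\le\theta$ and $\rho\log\rho\ge-1$, we obtain \eqref{energy} and also $\int(\log\rho)_+\,dx\le C$.

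The last bound gives $x(r,t)\le Lr^N+C/\log L$ for all $L>1$. Hence $x(r_0,t)\le\frac12$ for some $r_0\ge C^{-1}$, and $r_1(t)$ exists because $\int\theta\,dx\le C$. Now apply Lemma \ref{radial} to $g=\theta^{b/2}$ with $\ell=1+\frac m2\ge m$. This proves \eqref{thetapt}.
\end{proof}

Dividing $\eqref{rad}_3$ by $\kappa$ gives the identity on which the proof rests:
\begin{equation}\label{key}
\Delta\theta=-\rho\dot H-\frac{\rho S+\kappa'\theta_r^2}{\kappa}.
\end{equation}
By \eqref{Sbound} and \eqref{coef} it implies $\Delta\theta+\rho\dot H\le C\rho$. This inequality takes the place of the Poisson equation in \cite{FHL}. Its first consequence is the BD estimate.

\begin{lema}\label{BD}
We have
\begin{equation}\label{bd}
\sup_t\int z^2\,dx+\iint\big(|\nabla\bu|^2+\Pi z^2\big)\,dx\,dt\le C .
\end{equation}
\end{lema}

\begin{proof}
Let $D=\int z^2dx\le2\int(u^2+w^2)\,dx$. Integration by parts gives
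\[
\rho(1,t)=N+\int rz\,dx,\qquad
\int_0^1\rho\,dr=\rho(1,t)-\int_0^1r\rho z\,dr\le\rho(1,t)+D^{\frac12}\Big(\int_0^1\rho\,dr\Big)^{\frac12}.
\]
Therefore
\begin{equation}\label{hardy}
\rho(1,t)+\int r^{-m}dx\le C(1+D).
\end{equation}
Multiplying $\eqref{rad}_2$ by $u$ and \eqref{weq} by $w$, we find
\begin{multline}\label{bd1}
\frac d{dt}\int\Big(\frac{u^2+w^2}2+\frac{2A\rho^{\gamma-1}}{\gamma-1}\Big)dx+\int\big(|\nabla\bu|^2+\Pi z^2\big)dx\\
=2R\int\theta\dv\bu\,dx-R\int_0^1\rho_r\theta_rr^m\,dr .
\end{multline}
By \eqref{thetapt} and \eqref{hardy}, the first term on the right is at most $\frac12\int|\nabla\bu|^2dx+f(1+D)$.

For the second term we use \eqref{key} and $\int\rho\dot H\,dx=\frac d{dt}\int\rho H\,dx+\int\rho H\dv\bu\,dx$. Then \eqref{coef} and Young's inequality give
\begin{align*}
-\int_0^1\rho_r\theta_rr^m\,dr=\int\Delta\theta\,dx
&\le-\frac d{dt}\int\rho H\,dx+\int\frac\rho\kappa\Big((R\theta-\kappa H)\dv\bu-|\nabla\bu|^2\Big)dx\\
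&\le-\frac d{dt}\int\rho H\,dx+C\|\rho\|_{L^2}^2 .
\end{align*}
If $N=2$, then $\|\rho\|_{L^2}^2\le C\|\sqrt\rho\|_{L^2}^2\|\sqrt\rho\|_{H^1}^2\le C(1+D)$. If $N=3$, we interpolate between $L^1$ and $L^{3\gamma}$ as in \cite{FHL}. Since $A>0$,
\[
\|\rho\|_{L^2}^2\le C\|\rho^{\gamma/2}\|_{L^6}^{\frac6{3\gamma-1}}\le C\Big(1+\int\Pi z^2dx\Big)^{\frac3{3\gamma-1}} .
\]
The last exponent is less than $1$ because $\gamma>\frac43$, so this term is absorbed on the left of \eqref{bd1}. As $H>0$, Gronwall's inequality completes the proof.
\end{proof}

We apply Lemma \ref{radial} with $r_1=1$ to $\rho^{1/2}$ and $\rho^{\gamma/2}$. Together with \eqref{hardy} and $x\le r^m\int_0^1\rho\,ds$, this gives the weighted bounds for the density.

\begin{corl}\label{wrho}
We have $\rho(1,t)+\int r^{-m}dx\le C$ and $x\le Cr^m$. If $N=2$, then $r^\xi\rho\le C$ for every $\xi>0$. If $N=3$, then $r\rho\le C$ and $r\rho^\gamma\le f(t)$.
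\end{corl}

We now correct the effective velocity. Define
\[
q=\frac R{r^m}\int_0^r\rho H(\theta)s^m\,ds,\qquad
\G=\frac R{r^m}\int_0^r\frac{\rho S+\kappa'\theta_r^2}{\kappa}\,s^m\,ds .
\]
By \eqref{Sbound}, \eqref{coef} and Corollary \ref{wrho},
\begin{equation}\label{qG}
q\ge0,\qquad q+\G_-\le\frac{Cx}{r^m}\le C,\qquad
\G_+\le C+\frac C{r^m}\int_0^r\big(\rho|\nabla\bu|^2+\theta_r^2\big)s^m\,ds .
\end{equation}

\begin{lema}\label{coupled}
For every $n\ge2$ and each choice of sign, with $C$ independent of $n$,
\begin{equation}\label{zn}
\sup_t\|z_\pm\|_n\le C\bigg[1+\sup_t\|u\|_n+\Big(\iint\Pi|u|^n\,dx\,dt\Big)^{\frac1n}+\int_0^T\Big(\Big\|\frac{uq}r\Big\|_n+\|\G_\pm\|_n\Big)dt\bigg].
\end{equation}
Moreover,
\begin{equation}\label{un}
\frac1n\frac d{dt}\int|u|^n\,dx+\frac12\int\frac{|u|^n}{r^2}\,dx\le\frac{n+1}2\int\Pi^2|u|^{n-2}\,dx .
\end{equation}
\end{lema}

\begin{proof}
The quantity $r^mq$ is the integral of $RH$ over the mass interval $(0,x)$. Hence $\dot q+muq/r=Rr^{-m}\int_0^r\rho\dot Hs^m\,ds$. Integrating \eqref{key} against $s^m\,ds$ over $(0,r)$ therefore gives $-R\theta_r=\dot q+muq/r+\G$. By \eqref{weq}, the function $v=w-q$ satisfies
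\begin{equation}\label{veq}
\dot v+\Pi v=\Pi(u-q)+\frac{muq}r+\G .
\end{equation}
Multiply by $\pm nv_\pm^{n-1}$ and use $nv_\pm^{n-1}|u-q|\le nv_\pm^n+|u-q|^n$. This yields
\[
\frac d{dt}\|v_\pm\|_n^n\le\int\Pi|u-q|^n\,dx+n\|v_\pm\|_n^{n-1}h,\qquad h:=m\|uq/r\|_n+\|\G_\pm\|_n .
\]
Consequently,
\[
\sup_t\|v_\pm\|_n\le\|v(0)\|_n+\Big(\iint\Pi|u-q|^n\,dx\,dt\Big)^{\frac1n}+\int_0^Th\,dt .
\]
Since $z=v+q-u$, $0\le q\le C$ and $\int\Pi\,dx\le C$, this proves \eqref{zn}.

Next, multiplying $\eqref{rad}_2$ by $|u|^{n-2}u$ gives
\[
\frac1n\frac d{dt}\int|u|^ndx+\int|u|^{n-2}\big((n-1)u_r^2+m\eta^2\big)dx=\int\frac P\rho|u|^{n-2}\big((n-1)u_r+m\eta\big)dx .
\]
As $P/\rho\le\Pi$, Young's inequality yields \eqref{un}.
\end{proof}

The upper bound for the density requires only $z_-$, and hence only $\G_-$.

\begin{prop}\label{upper}
The quantity $R_T:=1+\sup_{Q_T}\rho$ satisfies $R_T\le C$. In addition,
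\begin{equation}\label{u4}
\iint\frac{u^4}{r^2}\,dx\,dt\le C .
\end{equation}
\end{prop}

\begin{proof}
If $N=3$, put $\beta_1=(2\gamma-4)_+$ and $\beta_2=(4-2\gamma)_+$. If $N=2$, put $\beta_1=\beta_2=0$. In both cases $\beta:=\beta_1+\beta_2<2$. Corollary \ref{wrho} and \eqref{thetapt} give
\begin{equation}\label{three}
A^2\rho^{2\gamma-2}\le CR_T^{\beta_1}r^{-2},\qquad\rho\le R_T^{\beta_2/4}f^{\frac12}r^{-\frac12},\qquad\Pi\le f+Cr^{-2}.
\end{equation}
For the second bound with $N=3$ we used $\rho^2\le1+R_T^{(2-\gamma)_+}\rho^\gamma$. For the third we used $\theta\le(f/r)^{1/2}$ and, if $N=3$, $\gamma<3$.

Take $n=4$ in \eqref{un}. By \eqref{thetapt}, Corollary \ref{wrho} and \eqref{bd},
\[
\int\theta^2u^2dx\le f\|u\|_4^2\Big(\int r^{-m}dx\Big)^{\frac12}\le f(1+\|u\|_4^4),\qquad
\iint A^2\rho^{2\gamma-2}u^2\,dx\,dt\le CR_T^{\beta_1}.
\]
Gronwall's inequality and the third bound in \eqref{three} then give
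\begin{equation}\label{u4R}
\sup_t\|u\|_4^4+\iint(r^{-2}+\Pi)u^4\,dx\,dt\le CR_T^{\beta_1}.
\end{equation}
The second bound in \eqref{three} implies $q/r\le Cx/r^N\le R_T^{\beta_2/4}f^{1/2}r^{-1/2}$. Therefore
\[
\int_0^T\Big\|\frac{uq}r\Big\|_4dt\le R_T^{\beta_2/4}\int_0^Tf^{\frac12}\Big(\int\frac{u^4}{r^2}dx\Big)^{\frac14}dt\le CR_T^{\beta/4}.
\]
Since $\G_-\le C$, \eqref{zn} yields $\sup_t\|z_-\|_4\le CR_T^{\beta/4}$.

Choose $\ell$ with $\frac14\max\{1,\beta\}<\ell<\frac12$. Integrating inward from the boundary, we obtain
\[
\rho^\ell(r,t)\le\rho^\ell(1,t)+\int_0^1\rho^\ell z_-\,ds\le C+\|z_-\|_4\Big(\int_0^1\rho^{\frac{4\ell-1}3}s^{-\frac m3}ds\Big)^{\frac34}.
\]
The last integral is bounded, because $s\rho\le C$ and $4\ell-1+m<3$. Thus $R_T^\ell\le CR_T^{\beta/4}$, and so $R_T\le C$. Now \eqref{u4} follows from \eqref{u4R}.
\end{proof}

\subsection{A priori estimates: weighted estimates at the center}

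From now on we use freely that
\begin{equation}\label{free}
\rho\le C,\qquad x\le Cr^N,\qquad q\le Cr,\qquad\Pi\le C\theta,\qquad\int r^{-a}dx\le C(a)\quad\text{for }a<N .
\end{equation}
Let $0<\alpha<N$ and multiply $\eqref{rad}_2$ by $ur^{-\alpha}$. There is no boundary term at the center, since $u=O(r)$. We get
\begin{multline*}
\frac12\frac d{dt}\int u^2r^{-\alpha}dx+\int\big(u_r^2-\alpha u_r\eta+m\eta^2\big)r^{-\alpha}dx\\
=\int\Big(\frac P\rho\big(u_r+(m-\alpha)\eta\big)-\frac\alpha2\eta u^2\Big)r^{-\alpha}dx .
\end{multline*}
Hence, for every $\varepsilon>0$,
\begin{equation}\label{wkin}
\iint\big(u_r^2-\alpha u_r\eta+m\eta^2-\varepsilon|\nabla\bu|^2\big)r^{-\alpha}\,dx\,dt\le C+C\iint(\theta^2+u^4)r^{-\alpha}\,dx\,dt .
\end{equation}

\begin{lema}\label{wtheta}
For every $\sigma\in(0,1)$,
\begin{gather}
\iint\big(|\nabla\bu|^2+\theta^2\big)r^{-m/2}\,dx\,dt\le C,\label{w1}\\
\iint\big(\theta^{b+1}r^{\sigma-1}+\theta^{b-2}\theta_r^2r^{1+\sigma}\big)\,dr\,dt\le C,\label{w2}\\
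\theta^b\le f(t)\,r^{-\sigma}.\label{w3}
\end{gather}
\end{lema}

\begin{proof}
Take $\alpha=m/2$ in \eqref{wkin}. The quadratic form is positive definite for small $\varepsilon$, since $\alpha^2<4m$. Also $\int\theta^2r^{-m/2}dx\le f\int r^{-m}dx\le f$ by \eqref{thetapt}. Together with \eqref{u4}, this gives \eqref{w1}.

For the first term in \eqref{w2} we test the temperature equation with a Poisson potential, in the spirit of \cite{Fe}. Let
\[
\varphi(r,t)=\int_r^1\big(s^\sigma-x(s,t)^2\big)s^{-m}\,ds .
\]
Then $r^m\varphi_r$ vanishes at $r=0$ and $r=1$, and $(r^m\varphi_r)_r=-\sigma r^{\sigma-1}+2x\rho r^m$. The derivative $\varphi_t=2\int_r^1x\rho u\,ds$ is bounded, by \eqref{free} and \eqref{energy}. Thus
\[
-C\le\varphi\le Cr^{-m/2},\qquad|\dot\varphi|\le C+C|\eta|r^{-m/2}.
\]
Multiplying $\rho\dot\theta=\Delta K+\rho S$ by $\varphi$ and integrating by parts twice, we find
\[
\frac d{dt}\int\theta\varphi\,dx+\sigma\int_0^1Kr^{\sigma-1}dr=2\int xK\,dx+\int(S\varphi+\theta\dot\varphi)\,dx .
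\]
By \eqref{thetapt} and \eqref{free}, $xK\le f\theta$. The last term is integrable in time by \eqref{w1}. Therefore $\iint Kr^{\sigma-1}dr\,dt\le C$.

If $N=2$, the second term in \eqref{w2} is bounded by \eqref{energy}. If $N=3$, multiply $\eqref{rad}_3$ by $\theta^{-1}r^{\sigma-1}$ to get
\begin{multline*}
\frac d{dt}\int r^{\sigma-1}\log\theta\,dx=\int_0^1\frac{\kappa\theta_r^2}{\theta^2}r^{1+\sigma}dr+(1-\sigma)\int_0^1\frac{\kappa\theta_r}{\theta}r^\sigma dr\\
+\int\Big(\frac S\theta-(1-\sigma)\eta\log\theta\Big)r^{\sigma-1}dx .
\end{multline*}
The right side is at least
\[
\frac12\int_0^1\frac{\kappa\theta_r^2}{\theta^2}r^{1+\sigma}dr-C\int_0^1\kappa r^{\sigma-1}dr-C\int\big(|\nabla\bu|^2+\theta^2\big)r^{-1}dx .
\]
On the left, $\int r^{\sigma-1}|\log\theta|\,dx\le C\int(\theta+r^{-2})\,dx\le C$. Integration in time completes the proof of \eqref{w2}. Finally, \eqref{w3} follows from Lemma \ref{radial} with $\ell=1+\sigma$.
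\end{proof}

For $\sigma\in(0,1)$ we introduce the measure
\[
d\omega=d\omega_\sigma=\rho\,r^{1+\sigma}dr=r^{1+\sigma-m}dx,
\]
which lets us treat both dimensions at once. By the Cauchy--Schwarz inequality and \eqref{free},
\begin{equation}\label{compare}
\int|g|\,d\omega\le C\|g\|_2 .
\end{equation}

\begin{lema}\label{moments}
For all $n\in[2,\infty)$ and $\sigma\in(0,1)$,
\begin{gather}
\sup_t\big(\|u\|_n+\|z_-\|_n\big)\le C,\label{m1}\\
\sup_t\int z^2\,d\omega+\iint(P_r/\rho)^2\,d\omega\,dt\le C.\label{m2}
\end{gather}
\end{lema}

\begin{proof}
By \eqref{un} and H\"older's inequality,
\begin{equation}\label{un2}
\sup_t\|u\|_n^2\le\|u_0\|_{L^\infty}^2+(n+1)\int_0^T\|\Pi\|_n^2\,dt .
\end{equation}
Using \eqref{w3} with $1/n$ in place of $\sigma$, we have $\|\Pi\|_n^2\le f$. So $u$ is bounded in every $L^n(dx)$. Since $\int\Pi|u|^ndx\le\|\Pi\|_2\|u\|_{2n}^n$ and $q\le Cr$, \eqref{zn} now reduces to
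\begin{equation}\label{zn2}
\sup_t\|z_\pm\|_n\le C+C\int_0^T\|\G_\pm\|_n\,dt .
\end{equation}
As $\G_-\le C$, this proves \eqref{m1}.

If $N=2$, the first bound in \eqref{m2} follows from \eqref{bd}. If $N=3$, fix $n\in(\frac6{2+\sigma},3)$, and then $\xi>0$ with $n(1+\xi)<3$. By \eqref{qG}, \eqref{w1} and \eqref{w2},
\[
\G_+\le C+Cr^{-1-\xi}\int_0^1\big(\rho|\nabla\bu|^2+\theta_r^2\big)s^{1+\xi}ds\le f\,r^{-1-\xi}.
\]
Hence $\sup_t\|z\|_n\le C$ by \eqref{zn2}. Since $(1-\sigma)\frac n{n-2}<3$, we obtain
\[
\int z^2d\omega\le\|z\|_n^2\,\|r^{\sigma-1}\|_{n/(n-2)}\le C .
\]
Finally, $(P_r/\rho)^2\le fr^{-\sigma/2}z^2+C\theta_r^2$ by \eqref{weq} and \eqref{w3}. The second bound in \eqref{m2} follows from the first one, used with $\sigma/2$, and from \eqref{w2}.
\end{proof}

The bound on $z_-$ says that the density is nondecreasing in $r$ up to a controlled error. This allows every locally integrable power weight in \eqref{wkin}.

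\begin{lema}\label{strong}
For every $\sigma\in(0,1)$,
\begin{equation}\label{s1}
\iint\frac{|\nabla\bu|^2}{r^2}\,d\omega\,dt=\iint\rho|\nabla\bu|^2r^{\sigma-1}dr\,dt\le C,\qquad\iint\eta^4\,d\omega\,dt\le C .
\end{equation}
\end{lema}

\begin{proof}
Take $\alpha=N-\sigma$, so that $r^{-\alpha}dx=\rho r^{\sigma-1}dr$. We have
\[
0=\int_0^1(\rho u^2r^{\sigma-2})_r\,dr=\int\big(zu\eta+2u_r\eta+(\sigma-2)\eta^2\big)r^{-\alpha}dx .
\]
Add $\frac{m-1}2$ times this identity to the left side of \eqref{wkin}, and note that $u\eta\ge0$. In both dimensions, the form $u_r^2-\alpha u_r\eta+m\eta^2$ is replaced by an expression not less than
\[
u_r^2-(2-\sigma)u_r\eta+\eta^2-\tfrac12z_-u\eta\ \ge\ \tfrac\sigma4(u_r^2+\eta^2)-Cz_-^2u^2 .
\]
For small $\varepsilon$ it follows that
\[
\iint|\nabla\bu|^2r^{-\alpha}\,dx\,dt\le C+C\iint\big(\theta^2+u^4+z_-^2u^2\big)r^{-\alpha}\,dx\,dt .
\]
The term with $\theta^2$ is bounded by \eqref{w2}. The others are bounded by H\"older's inequality, \eqref{m1} and \eqref{free}. This proves the first estimate.

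By considering the cases $u^2\le r^{-\sigma/2}$ and $u^2>r^{-\sigma/2}$, we see that $\eta^4\le\eta^2r^{-2-\sigma/2}+|u|^{4+16/\sigma}$. The second estimate therefore follows from the first one, used with $\sigma/2$, and from \eqref{compare} and \eqref{m1}.
\end{proof}

\subsection{A priori estimates: higher-order estimates}

Let
\[
\Lambda=2+\|\nabla\bu\|_{L^{16}(Q_T)},
\]
which is finite because $T<T^*$. For a nonnegative quantity $X$ we write $X=\sub$ if, for every $\varepsilon>0$, we have $X\le C\Lambda^\varepsilon$ with $C$ independent of $T$. This property is preserved by sums, products and positive powers.

The next lemma combines a weighted form of Hoff's material derivative estimate \cite{Ho} with a Gagliardo--Nirenberg inequality for the weight $\rho$.

\begin{lema}\label{hoff}
For every $\sigma\in(0,1)$,
\begin{equation}\label{h0}
\sup_t\int|\nabla\bu|^2d\omega+\iint|\nabla\bu|^4\,d\omega\,dt=\sub .
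\end{equation}
\end{lema}

\begin{proof}
Let $I=1+\iint|\nabla\bu|^4d\omega\,dt$ and $a=m-1-\sigma$, so that $d\omega=r^{-a}dx$.

\emph{Step 1.} Multiply $\eqref{rad}_2$ by $\dot u$ and integrate against $d\omega$. Using $(\dot u)_r=(u_r)\dot{\ }+u_r^2$, $\dot u/r=\dot\eta+\eta^2$ and $\dot u(1,t)=0$, we obtain
\[
\frac12\frac d{dt}\int|\nabla\bu|^2d\omega+\int\dot u^2d\omega
=-\int\Big(u_r^3+m\eta^3+\frac a2\eta|\nabla\bu|^2\Big)d\omega+\int\Big(\frac{au_r}r-\frac{P_r}\rho\Big)\dot u\,d\omega .
\]
To justify this in the class \eqref{class}, approximate $\bu$ in $W^{2,1}_p$, $p$ large, by smooth radial fields vanishing on $\partial\Omega$, while keeping $\rho$ and the transporting velocity fixed. By \eqref{m2}, \eqref{s1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{h1}
\sup_t\int|\nabla\bu|^2d\omega+\iint\dot u^2\,d\omega\,dt\le CI^{1/2}.
\end{equation}
Define
\[
F:=u_{rr}+zu_r=\dot u+\frac{P_r}\rho-\frac{m(u_r-\eta)}r,\qquad F_*:=|F|+\frac{|u_r|}r .
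\]
The same estimates give $\iint F_*^2\,d\omega\,dt\le CI^{1/2}$.

\emph{Step 2.} We use the sign information on $z$. Integration by parts gives
\[
\int Fu_r|u_r|\,d\omega=\frac13\rho|u_r|^3\Big|_{r=1}+\frac23\int z|u_r|^3d\omega-\frac{1+\sigma}3\int\frac{|u_r|^3}r\,d\omega .
\]
The boundary term is nonnegative, and $|z|=z+2z_-$. With \eqref{compare} and \eqref{m1}, we conclude that
\begin{equation}\label{h2}
\iint|z||u_r|^3\,d\omega\,dt\le C\iint\big(u_r^2F_*+z_-|u_r|^3\big)\,d\omega\,dt\le CI^{3/4}.
\end{equation}
A second integration by parts gives
\begin{equation}\label{h3}
\int u_r^4\,d\omega=-\int u\Big(3u_r^2F-2zu_r^3+\frac{1+\sigma}ru_r^3\Big)d\omega\le C\int|u|\big(u_r^2F_*+|z||u_r|^3\big)d\omega .
\end{equation}

\emph{Step 3.} It remains to remove the factor $|u|$, which is not yet known to be bounded. Let $h=u_r^4$ or $h=|z||u_r|^3$. By \eqref{compare}, $\iint u_r^8\,d\omega\,dt\le C\Lambda^8$. Together with \eqref{m2}, this shows that the norm of $h$ in $L^{8/7}(d\omega\,dt)$ is at most $C\Lambda^4$. For $\varepsilon>0$ we have the pointwise inequality
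\[
1+u^2\le\Lambda^\varepsilon+\Lambda^{-4}(1+u^2)^{1+4/\varepsilon}.
\]
Hence, by H\"older's inequality, \eqref{compare} and \eqref{m1},
\[
\iint(1+u^2)h\,d\omega\,dt\le\Lambda^\varepsilon\iint h\,d\omega\,dt+C .
\]
We combine this with \eqref{h2}, \eqref{h3} and the bound for $\eta^4$ in \eqref{s1}:
\[
I\le C+C(\Lambda^\varepsilon I)^{1/2}I^{1/4}+C\Lambda^\varepsilon I^{3/4}\le C\Lambda^\varepsilon I^{3/4}.
\]
Thus $I\le C\Lambda^{4\varepsilon}$. In view of \eqref{h1}, this proves \eqref{h0}.
\end{proof}

We can now estimate the temperature.

\begin{lema}\label{thetap}
For every $p<\infty$, $\|\theta\|_{L^p(Q_T)}=\sub$.
\end{lema}

\begin{proof}
Fix $n\ge2$, and put $\sigma=\frac{b+1}{n+b}$ and $\psi(t)=1+\int_0^1\theta^{n+b-2}\theta_r^2r^m\,dr$. Multiplying $\eqref{rad}_3$ by $\theta^{n-1}$ gives
\[
\frac d{dt}\int\theta^ndx+C^{-1}\psi\le C+C\int\big(\theta^{n-1}|\nabla\bu|^2+\theta^{n+1}\big)dx .
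\]
Lemma \ref{radial}, with $\ell=m+\sigma$ and the point $r_1(t)$ of Lemma \ref{basic}, yields
\begin{equation}\label{psi}
\theta^{n+b}\le C\psi\,r^{1-m-\sigma}.
\end{equation}
Therefore $\int\theta^{n+1}dx\le C\psi^{(n+1)/(n+b)}$, and this exponent is less than $1$. Since $\frac{n-1}{n+b}=1-\sigma$, we also have
\[
\int\theta^{n-1}|\nabla\bu|^2dx\le C\psi^{1-\sigma}\int\frac{|\nabla\bu|^2}{r^{2\sigma}}d\omega
\le C\psi^{1-\sigma}\Big(\int|\nabla\bu|^2d\omega\Big)^{1-\sigma}\Big(\int\frac{|\nabla\bu|^2}{r^2}d\omega\Big)^{\sigma}.
\]
Young's inequality, \eqref{s1} and \eqref{h0} give
\[
\int_0^T\psi\,dt\le C+C\Big(\sup_t\int|\nabla\bu|^2d\omega\Big)^{\frac{1-\sigma}\sigma}=\sub .
\]
By \eqref{psi}, $\iint\theta^{n+b}r^m\,dr\,dt\le C\int_0^T\psi\,dt$. Since $n$ is arbitrary, the lemma follows.
\end{proof}

\begin{lema}\label{Gamma}
We have
\begin{equation}\label{gam}
\Gamma:=1+\int_0^T\big(\|\Pi\|_{L^\infty}^2+\|\G\|_{L^\infty}\big)dt=\sub .
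\end{equation}
\end{lema}

\begin{proof}
Given $\varepsilon\in(0,1)$, take $\sigma=\varepsilon/16$. According to whether $\theta^br^{-\sigma}\le\Lambda^\varepsilon$ or not, we have
\[
\theta^b\le\Lambda^\varepsilon r^\sigma+\Lambda^{-4}\theta^{b(1+4/\varepsilon)}r^{-1/4}.
\]
Note that $r^\sigma dx\le d\omega$ and $\iint|\nabla\bu|^8dx\,dt\le C\Lambda^8$. Hence
\[
\iint\theta^b|\nabla\bu|^4dx\,dt\le\Lambda^\varepsilon\iint|\nabla\bu|^4d\omega\,dt+C\Big(\iint\theta^{4b(1+4/\varepsilon)}dx\,dt\Big)^{\frac14}\le C\Lambda^{2\varepsilon},
\]
by Lemmas \ref{hoff} and \ref{thetap}. Using Lemma \ref{thetap} once more, we obtain
\begin{equation}\label{kS}
\iint\kappa S^2\,dx\,dt=\sub .
\end{equation}

Write the temperature equation as $\rho\theta_t-\Delta K=\rho(S-u\theta_r)$ and multiply it by $K_t=\kappa\theta_t$. This gives
\[
\frac d{dt}\int_0^1K_r^2r^m\,dr+\int\kappa\theta_t^2\,dx\le C\int\big(\kappa S^2+u^2K_r^2\big)dx .
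\]
Since $\rho\le C$ and $\kappa\ge C^{-1}$, the equation itself gives
\[
\|\Delta K\|_{L^2}^2\le C\int\big(\kappa\theta_t^2+\kappa S^2+u^2K_r^2\big)dx .
\]
By the Neumann estimate $\|\nabla K\|_{H^1}\le C\|\Delta K\|_{L^2}$ and \eqref{m1},
\[
\int u^2K_r^2\,dx\le C\|u\|_6^2\|\nabla K\|_{L^3}^2\le C\|\nabla K\|_{L^2}\|\Delta K\|_{L^2}.
\]
These three inequalities imply
\[
\frac d{dt}\|\nabla K\|_{L^2}^2+C^{-1}\|\Delta K\|_{L^2}^2\le C\|\nabla K\|_{L^2}^2+C\int\kappa S^2dx .
\]
Gronwall's inequality, \eqref{kS} and Hardy's inequality now yield
\[
\iint\theta_r^2\,dr\,dt\le C\int_0^T\!\!\int_\Omega\frac{|\nabla K|^2}{|\bx|^m}\,d\bx\,dt\le C\int_0^T\|\nabla K\|_{H^1}^2dt=\sub .
\]
Finally, by Lemma \ref{basic}, \eqref{qG} and \eqref{free},
\[
\|\Pi\|_{L^\infty}^2+\|\G\|_{L^\infty}\le C+C\int_0^1\big(\rho|\nabla\bu|^2+\theta_r^2\big)dr .
\]
Together with \eqref{s1}, this proves \eqref{gam}.
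\end{proof}

We return to the coupled estimates of Lemma \ref{coupled}, this time for both signs and with the dependence on $n$ made explicit.

\begin{prop}\label{lower}
We have $\Lambda\le C$, $\rho\ge C^{-1}$ and $\sup_t\big(\|\bu\|_{L^{32}}+\|\nabla\rho\|_{L^{32}}\big)\le C$.
\end{prop}

\begin{proof}
By \eqref{un2}, $\sup_t\|u\|_n\le C\sqrt{n\Gamma}$ with $C$ independent of $n$. Insert this in \eqref{zn}, and use $q\le Cr$ and $(\int_0^T\|\Pi\|_{L^\infty}dt)^{1/n}\le C\Gamma^{1/2}$. We find a constant $C_1$, independent of $n$ and $T$, such that
\[
\sup_t\big(\|u\|_n+\|z\|_n\big)\le C_1\Gamma\sqrt n\qquad\text{for all }n\ge2 .
\]
For $n\ge4$, H\"older's inequality and $\int_0^1r^{-m/3}dr\le3$ give
\[
\int_0^1|(\rho^{1/n})_r|\,dr\le3\Big(\int_0^1|(\rho^{1/n})_r|^nr^m\,dr\Big)^{\frac1n}=\frac3n\|z\|_n\le\frac{3C_1\Gamma}{\sqrt n}.
\]
Choose $n=n_*:=32+36C_1^2\Gamma^2$. Then the oscillation of $\rho^{1/n_*}$ is at most $\frac12$. Its maximum is at least $1$, because $\int_0^1\rho r^m\,dr=1$. Therefore
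\begin{equation}\label{low}
\rho\ge2^{-n_*}.
\end{equation}
In particular, the norm of $L^{n_*}(r^m\,dr)$ is at most $2\|\cdot\|_{n_*}$. Writing $\mathbf z=\nabla\log\rho$, we obtain the unweighted bound
\begin{equation}\label{unw}
\sup_t\big(\|\bu\|_{L^{32}}+\|\mathbf z\|_{L^{32}}\big)\le C\Gamma^2=\sub .
\end{equation}

Now write the momentum equation as
\begin{equation}\label{uheat}
\bu_t-\Delta\bu=(\mathbf z-\bu)\cdot\nabla\bu-\frac P\rho\,\mathbf z-\nabla\Big(\frac P\rho\Big),\qquad 0<\frac P\rho\le C\theta .
\end{equation}
Testing with $\bu$, and using \eqref{unw} and Lemma \ref{thetap}, we get
\[
\|\nabla\bu\|_{L^2(Q_T)}^2\le C+C\int_{Q_T}\big((|\mathbf z|^2+|\bu|^2)|\bu|^2+\theta^2\big)\,d\bx\,dt=\sub .
\]
Since $\frac18=\frac1{32}+\frac3{32}$, Lemma \ref{heat} gives $\Lambda\le\sub\big(1+\|\nabla\bu\|_{L^{32/3}(Q_T)}\big)$. By interpolation,
\[
\|\nabla\bu\|_{L^{32/3}(Q_T)}\le\|\nabla\bu\|_{L^2(Q_T)}^{1/14}\,\Lambda^{13/14}.
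\]
Thus $\Lambda\le C\Lambda^{\varepsilon+13/14}$ for every $\varepsilon>0$, and so $\Lambda\le C$. It follows that $\Gamma\le C$ and $n_*\le C$. The remaining assertions now follow from \eqref{low} and \eqref{unw}.
\end{proof}

With the density bounded above and below, linear parabolic theory applies.

\begin{prop}\label{high}
We have $\theta\le C$ and $\|\bu\|_{W^{2,1}_8(Q_T)}+\|\theta\|_{W^{2,1}_8(Q_T)}\le C$.
\end{prop}

\begin{proof}
By Proposition \ref{lower} and Lemma \ref{thetap}, $\|S\|_{L^8(Q_T)}\le C$. For $k\ge\max\theta_0$ let $E_k=\{\theta>k\}\subset Q_T$. Test $\eqref{nsf}_3$ with $(\theta-k)_+$. Since $\rho\simeq1$ and $\kappa\ge C^{-1}$, the embedding $L^\infty_tL^2\cap L^2_tH^1\subset L^{10/3}(Q_T)$ gives
\[
\|(\theta-k)_+\|_{L^{10/3}(Q_T)}^2\le C\int_{Q_T}|S|(\theta-k)_+\,d\bx\,dt\le C\|(\theta-k)_+\|_{L^{10/3}(Q_T)}|E_k|^{23/40}.
\]
Hence $(k'-k)|E_{k'}|^{3/10}\le C|E_k|^{23/40}$ for $k'>k$. As $\frac{23}{40}>\frac3{10}$, Stampacchia's iteration yields $\theta\le C$.

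The temperature now solves the uniformly parabolic equation
\[
\theta_t-\dv\Big(\frac\kappa\rho\nabla\theta\Big)+\Big(\bu-\frac\kappa\rho\mathbf z\Big)\cdot\nabla\theta=S,\qquad\partial_n\theta|_{\partial\Omega}=0,
\]
whose drift is bounded in $L^\infty(0,T;L^{32})$. The De Giorgi--Nash estimate \cite[Chapters III and V]{LSU} bounds $\theta$ in a H\"older space on $\overline{Q_T}$. The density is also bounded in a H\"older space, because $\nabla\rho$ and $\rho_t=-\dv(\rho\bu)$ are bounded in $L^{16}(Q_T)$. So the $L^p$ theory \cite[Chapter IV]{LSU} applies to
\[
K_t-\frac\kappa\rho\Delta K+\bu\cdot\nabla K=\kappa S,\qquad\partial_nK|_{\partial\Omega}=0 .
\]
It bounds $K$, and therefore $\theta$, in $W^{2,1}_8(Q_T)$. The right side of \eqref{uheat} is then bounded in $L^8(Q_T)$, which gives the estimate for $\bu$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
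By Section 3 there is a unique solution on $[0,T^*)$. It is spherically symmetric and has the regularity \eqref{class} for every $T<T^*$.

Suppose that $T^*<\infty$. The bounds of Lemma \ref{basic} and Propositions \ref{upper}, \ref{lower} and \ref{high} do not depend on $T<T^*$. Hence $\rho$ and $\theta$ lie between two positive constants on $Q_{T^*}$, and
\[
\bu,\theta\in W^{2,1}_8(Q_{T^*})\subset C([0,T^*];W^{7/4,8}).
\]
Since $\bu\in L^1(0,T^*;W^{2,8})$ vanishes on the boundary, the continuity equation gives $\rho\in C([0,T^*];W^{1,8})$. Therefore $(\rho,\bu,\theta)(T^*)$ satisfies the hypotheses of Lemma \ref{local}, and the solution continues past $T^*$. This contradicts maximality, so $T^*=\infty$.

Finally, $\rho$ and $\theta$ are continuous and positive on each compact set $\overline{Q_T}$, which gives \eqref{bounds}.
\end{proof}

\end{document}
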